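# Polynuclear growth with external sources: a sharp total variation bound uniform in the sources, and the expansion around the Baik–Rains law

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baik and Rains showed that the height of the polynuclear growth model with two sources has one of five limit laws, depending on the source strengths. We prove a single approximation valid for all strengths at once. It holds in total variation, with polynomial weights. Its error is at most $C/(t^{2/3}+(\alpha-1)_+t)$, where $\alpha$ is the larger strength and $C$ is absolute. Both orders, $t^{-2/3}$ and $t^{-1}$, are attained. In the critical window we prove a complete expansion in powers of $t^{-2/3}$ and compute the first correction to the Baik–Rains law.

## 1. Introduction

In $[0,t]^2$ place independent Poisson processes of intensity $1$ in the interior, $\alpha_+$ on the bottom edge and $\alpha_-$ on the left edge. Let $L=L(\alpha_+,\alpha_-)$ be the largest number of points on a weakly up/right path. By symmetry we assume $\alpha_+\ge\alpha_-\ge0$.

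### Previous results

Baik and Rains [BR, Theorem 1.1] found the limit law of $L$ for fixed $\alpha_\pm$. For $\alpha_+\le1$ it is $F_{\rm GUE}$, $F_{\rm GOE}^2$ or their law $F_0$. For $\alpha_+>1$ it is a Gaussian or the maximum of two Gaussians. They also proved [BR, Theorem 3.3(ii)] that
$$
\mathbb P\big(L\le 2t+xt^{1/3}\big)\to H(x;\theta_+,\theta_-)\qquad\text{if }\alpha_\pm=1+\theta_\pm t^{-1/3}.\tag{1.1}
$$
Here $H$ is an explicit distribution function, continuous in all variables, and $H(\cdot\,;0,0)=F_0$. Their parameters are $w_\pm=-\theta_\pm/2$.

These limit theorems have been extended to several points [IS], to TASEP [FS, BC] and to thick boundaries [EFL].

Rates are known without sources. Ferrari and Frings [FF] identified the shift that gives order $t^{-2/3}$, and pointed out the difficulty of controlling the error in the left tail. Baik and Jenkins [BJ] computed the first correction, and Bornemann [B] obtained expansions to higher orders.

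For spiked random matrices, Yang and Johnstone [YJ] proved a one-term Edgeworth correction for a supercritical spike. Bykhovskaya, Gorin and Sodin [BGS] use a critical-window law as an approximation across regimes, an idea we also follow.

To my knowledge, no rate was known in (1.1), even for $F_0$. Nor was there an error bound uniform in $\alpha_\pm$.

### New results

Put
$$
\rho=e^{\zeta_0}=\max(1,\alpha_+),\qquad \kappa=\cosh\zeta_0,\qquad \sigma=(\kappa t)^{1/3},\qquad\theta_0=\sigma\tanh\zeta_0,
$$
$$
\theta_\pm=\theta_0+2\sigma\,\frac{\alpha_\pm-\rho}{\alpha_\pm+\rho},\qquad
d=\begin{cases}\dfrac{(1-\alpha_+)(1-\alpha_-)}{4(1-\alpha_+\alpha_-)},&\alpha_+<1,\\[1mm] 0,&\alpha_+\ge1,\end{cases}
$$
$$
\vartheta=\max(1,\theta_0),\qquad V=\sigma^2\vartheta\asymp t^{2/3}+(\alpha_+-1)_+\,t .
$$
Note that $\theta_0=\max(\theta_+,0)$. Let $\chi$ have distribution function $H(\cdot\,;\theta_+,\theta_-)$. Write $\lfloor\cdot\rceil$ for the nearest integer, and set
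$$
Y=\big\lfloor (\kappa+\kappa^{-1})t-d+\sigma\chi\big\rceil .
$$

**Theorem 1.** For each $k\ge0$ there is $C_k$ such that, for all $t\ge1$ and all $\alpha_+\ge\alpha_-\ge0$,
$$
\sum_{l\in\mathbb Z}\Big(1+\frac{|l-2\kappa t|}{\sqrt V}\Big)^k\,\big|\mathbb P(L=l)-\mathbb P(Y=l)\big|\le\frac{C_k}{V}.
$$
Moreover, $\sup_l|\mathbb P(L=l)-\mathbb P(Y=l)|\le CV^{-3/2}$ with $C$ absolute.

The sources may depend on $t$ in any way. Rescaling the axes turns a rectangle into a square, so off-diagonal endpoints are covered too. For fixed sources we obtain the following form of [BR, Theorem 1.1].

**Corollary 2.** Fix $\alpha_\pm$. If $\alpha_+\le1$, then $d_{TV}(L,\lfloor2t+d_*+t^{1/3}\xi\rceil)=O(t^{-2/3})$, where:

- for $\alpha_+<1$: $\xi\sim F_{\rm GUE}$ and $d_*=\frac12+\frac{\alpha_+}{1-\alpha_+}+\frac{\alpha_-}{1-\alpha_-}-\frac{\alpha_+\alpha_-}{1-\alpha_+\alpha_-}$;
- for $\alpha_-<\alpha_+=1$: $\xi\sim F_{\rm GOE}^2$ and $d_*=0$;
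- for $\alpha_\pm=1$: $\xi\sim F_0$ and $d_*=0$.

If $\alpha=\alpha_+>1$, then
$$d_{TV}\big(L,\lfloor(\alpha+\alpha^{-1})t+\sqrt{(\alpha-\alpha^{-1})t}\;\xi\rceil\big)=O(t^{-1/2}).$$
Here $\xi$ is standard normal if $\alpha_-<\alpha_+$, and the maximum of two independent standard normals if $\alpha_-=\alpha_+$.

The next theorem uses the exponential parametrization of the sources. We write $\partial=\partial_x$.

**Theorem 3.** Let $h=t^{-1/3}$, $\alpha_\pm=e^{h\theta_\pm}$ and $x=(l+\frac12-2t)h$. There are functions $H_j(x;\theta_+,\theta_-)$, Schwartz in $x$ and entire in $\theta_\pm$, such that for all $n$ and $k$
$$
\mathbb P(L\le l)=H(x)+\sum_{j=1}^nh^{2j}H_j(x)+O\big(h^{2n+2}(1+|x|)^{-k}\big)
$$
as $t\to\infty$, uniformly in $l\in\mathbb Z$ and bounded $\theta_\pm$. With $p=\theta_++\theta_-$ and $Z(x)=\int_{-\infty}^xe^{p(x-y)}H(y)\,dy$,
$$
60H_1=(\partial-p)\Big[-\tfrac72\partial^2+(p-x^2)\partial+x+\theta_+^2-\theta_+\theta_-+\theta_-^2+\sum_\pm\theta_\pm(x+\theta_\pm^2)\partial_{\theta_\pm}\Big]Z.\tag{1.2}
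$$
In particular, for $\alpha_\pm=1$ and $\xi\sim F_0$,
$$
H_1=-\frac7{120}F_0''-\frac1{60}\Big(x^2F_0'+xF_0-\int_{-\infty}^xF_0\Big),
$$
$$
\operatorname{Var}L=t^{2/3}\,\mathbb E\xi^2+\frac{\mathbb E\xi^3-2}{60}+O(t^{-2/3}).
$$

**Theorem 4 (sharpness).**

(a) Let $\alpha_\pm=1$. There is $c>0$ such that for all large $t$, every centering $\mu'$ and every scale $\sigma'>0$,
$$\sup_l\big|\mathbb P(L\le l)-F_0((l-\mu')/\sigma')\big|\ge ct^{-2/3}.$$

(b) For fixed $\alpha_+>\max(1,\alpha_-)$, we have $d_{TV}(L,Y)\ge c/t$ for all large $t$, with $c=c(\alpha_\pm)>0$.

The proofs rest on an exact formula that is even in the lattice spacing and has the same form as its limit. The parameters in Theorem 1 match the two phase functions to third order at the dominant source, in the spirit of the classical Chester–Friedman–Ursell method.

Below, $c$ and $C$ are positive constants that may change from line to line, and $x_-=\max(-x,0)$.

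## 2. An exact formula

Besides the limit theorems of [BR], we use three published facts.

**(A)** [BR, §5]. Let $D_l$ and $D_l'$ be the $l\times l$ Toeplitz determinants with symbols $e^{t(z+1/z)}$ and $(1+\alpha_+z)(1+\alpha_-/z)e^{t(z+1/z)}$. Let $\pi_l$ be the monic orthogonal polynomials for the weight $e^{-t(z+1/z)}$ on the unit circle, and let $\pi_l^*(z)=z^l\pi_l(1/z)$. Put $\beta=\alpha_+\alpha_-$, $\Pi=\pi_l(\alpha_+)\pi_l(\alpha_-)$ and $\Pi^*=\pi_l^*(\alpha_+)\pi_l^*(\alpha_-)$. Then
$$
\mathbb P(L\le l)=e^{-t^2-t(\alpha_++\alpha_-)}(D_l'-\beta D_{l-1}'),\qquad D_l'=D_l\,\frac{\Pi^*-\beta\Pi}{1-\beta}.
$$

**(B)** The Borodin–Okounkov formula [BO]. For $\alpha_\pm<1$,
$$
(1-\beta)e^{-t^2-t(\alpha_++\alpha_-)}D_l'=\det(I-B_+B_-).
$$
Here $B_\pm(i,j)$, for $i,j\ge0$, is the $(l+1+i+j)$-th Fourier coefficient of $e^{t(z-1/z)}(1-\alpha_\mp/z)/(1-\alpha_\pm z)$.

**(C)** [TW]. Let $A_x$ have kernel $\operatorname{Ai}(x+\lambda+\lambda')$ on $L^2(0,\infty)$. Then $\|A_x\|<1$ and
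$$F(x):=F_{\rm GUE}(x)=\det(I-A_x^2)\le Ce^{-cx_-^3}.$$

We consider two systems. For $h,\gamma>0$ and real $\nu$, the *lattice system* is
$$
\varphi(u)=e^{2t\sinh hu-\nu hu},\quad k_1(w)=\frac{h}{2\sinh(hw/2)},\quad k_2(w)=\frac h2\coth\frac{hw}2,\quad \Gamma=\{\gamma+is:|s|\le\pi/h\}.
$$
The *continuum system* has $h=0$ and
$$
\varphi(u)=e^{u^3/3-xu},\qquad k_1(w)=k_2(w)=1/w,\qquad\Gamma=\gamma+i\mathbb R .
$$

Write $\oint=\frac1{2\pi i}\int_\Gamma$, oriented upwards, and let $K_jf(u)=\oint k_j(u+v)\varphi(v)f(v)\,dv$. These operators are Hilbert–Schmidt on $L^2(e^{-cs^2}ds)$ for small $c$. In either system define
$$
\Delta=\det(I-K_2K_1),\qquad P=1+K_2Q,\qquad Q=K_1P,\qquad m=\oint\varphi Q .
$$
The same integrals define $P(u)$ and $Q(u)$ whenever $\operatorname{Re}u\ne-\gamma$. For $|\operatorname{Re}\theta|\neq\gamma$ set
$$
a(\theta)=\mathbf 1_{\operatorname{Re}\theta<\gamma}P(\theta)-\mathbf 1_{\operatorname{Re}\theta>-\gamma}\frac{Q(-\theta)}{\varphi(\theta)},\qquad
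b(\theta)=\mathbf 1_{\operatorname{Re}\theta<\gamma}Q(\theta)-\mathbf 1_{\operatorname{Re}\theta>-\gamma}\frac{P(-\theta)}{\varphi(\theta)}.
$$
For two *sources* $\theta_\pm$ with sum $p$, put
$$
\mathcal H=\frac{\Delta}{1-h^2m^2/4}\Big[\big(1-mk_2(p)\big)\,a(\theta_+)a(\theta_-)+mk_1(p)\,b(\theta_+)b(\theta_-)\Big].\tag{2.1}
$$
Since $\varphi(u)\varphi(-u)=1$, we have $b(\theta)=-a(-\theta)/\varphi(\theta)$. Hence the singularity of (2.1) at $p=0$ is removable.

**Lemma 5.**

(i) In the lattice system with $\nu=l+\frac12$, $l\ge1$ an integer, and sources $h^{-1}\log\alpha_\pm$, we have $\mathcal H=\mathbb P(L\le l)$.

(ii) In the continuum system, $\Delta=F$, $m=F'/F$ and $\mathcal H=H(x;\theta_+,\theta_-)$.

*Proof.* (i) By scaling take $h=1$, and put $z=e^u$ and $T_l=e^{-t^2}D_l$. We have $k_2(w)\pm\frac12=e^{\pm w/2}k_1(w)$, and $k_1(w)=\sum_{j\ge0}e^{-(j+1/2)w}$ for $\operatorname{Re}w>0$. By (B) with $\alpha_\pm=0$, replacing $k_2$ by $k_2+\frac12$ or $k_2-\frac12$ therefore turns $\Delta$ into $T_l$ or $T_{l+1}$ respectively. These are rank-one perturbations, so
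$$
\Delta=\tfrac12(T_l+T_{l+1})>0,\qquad T_l=\Delta(1-\tfrac m2),\qquad T_{l+1}=\Delta(1+\tfrac m2).\tag{2.2}
$$

Under $u\mapsto u+2\pi i$, the function $P$ is periodic, while $Q$ and $\varphi$ are antiperiodic. So $a$ is a function of $z$. The residue theorem shows that its jumps across $|z|=e^{\pm\gamma}$ cancel.

As $z\to0$ we have $a\to1-m/2$. As $z\to\infty$ we have $e^{tz}a=O(z^l)$. Thus $q=e^{tz}a$ is a polynomial of degree at most $l$. On $|z|=1$,
$$
q(z)e^{-t(z+1/z)}=e^{-t/z}P(u)-e^{-tz}z^{l+1/2}Q(-u).
$$
The first term on the right contains only powers $z^j$ with $j\le0$, and the second only powers with $j\ge l+1$. So $q$ is orthogonal to $z,\dots,z^l$, which gives
$$
a=(1-\tfrac m2)e^{-tz}\pi_l^*(z),\qquad b=-(1-\tfrac m2)z^{1/2}e^{-tz}\pi_l(z).\tag{2.3}
$$

Szegő's recurrence and (A) give $D'_{l-1}=(D_l^2/D_{l+1})(\Pi^*-\Pi)/(1-\beta)$. Therefore
$$
\mathbb P(L\le l)=T_le^{-t(\alpha_++\alpha_-)}\Big[\Pi^*+\Big(1-\frac{T_l}{T_{l+1}}\Big)\frac{\beta(\Pi^*-\Pi)}{1-\beta}\Big].
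$$
Substitute (2.2) and (2.3), and use $k_1(p)=-\sqrt\beta/(1-\beta)$ and $k_2(p)=-\frac12-\beta/(1-\beta)$. This gives (2.1).

(ii) Define $\mathcal Af(u)=\int_0^\infty e^{-u\lambda}f(\lambda)d\lambda$ and $\mathcal Bf(\lambda)=\oint e^{-v\lambda}\varphi(v)f(v)dv$. Then $K_1=K_2=\mathcal{AB}$ and $\mathcal{BA}=A_x$. Hence $\Delta=F$ and
$$
(I-K_2K_1)^{-1}=I+\mathcal AA_x(I-A_x^2)^{-1}\mathcal B.\tag{2.4}
$$
Up to conjugation, the shift $x\mapsto x+\eta$ replaces $k_2(w)$ by $e^{-\eta w}/w=1/w-\eta+\cdots$. This gives $F'=Fm$.

Finally, apply (i) with $h=t^{-1/3}$ and $\alpha_\pm=1+h\theta_\pm$. Let $t\to\infty$ through values for which $\nu=2t+x/h$ is a half-integer. The lattice operators converge to the continuum ones in Hilbert–Schmidt norm, by the domination $|\varphi(\gamma+is)|\le\varphi(\gamma)e^{-\gamma s^2/5}$. Now (1.1) gives $\mathcal H=H$ for $p\ne0$, and continuity gives the case $p=0$. ∎

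The next lemma controls the left tail.

**Lemma 6.** $\|(I-A_x^2)^{-1}\|\le C\exp(Cx_-^{3/2})$.

*Proof.* For a real unit vector $f$ let $G(y)=\int_0^\infty\operatorname{Ai}(y+\lambda)f(\lambda)d\lambda$, and put
$$U(y)=1-\|A_yf\|^2=1-\int_y^\infty G^2.$$
On $\mathbb R$, $U$ is nonnegative and nondecreasing, and $U(0)\ge1-\|A_0\|^2>0$.

For complex $y$ we have $|\operatorname{Ai}(y+\lambda)|\le Ce^{C|y|^{3/2}-\lambda}$. So $U$ is entire, with $|U(y)|\le Ce^{C|y|^{3/2}}$.

For $x<0$, apply the two-constants theorem in the disc $|y|<2|x|$ slit along $[2x,x]$. By scaling, the harmonic measure of the slit seen from $0$ is an absolute constant $c$. Hence $U(0)\le CU(x)^ce^{C|x|^{3/2}}$, uniformly in $f$. ∎

## 3. The uniform local estimate

Use the parameters of Theorem 1, and set
$$
h=1/\sigma,\qquad\varepsilon=1/V,\qquad\Lambda=\log\sigma,\qquad x_l=h\big(l+\tfrac12-(\kappa+\kappa^{-1})t\big).
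$$
Then $\mathbb P(Y\le l)=H(x_l+hd)$ and $\sigma(x_l-\theta_0^2)=l+\frac12-2\kappa t$. Define
$$
N(x)=1+\frac{|x-\theta_0^2|}{\sqrt\vartheta},\qquad E(x)=e^{-cN(x)^{3/2}-cx_-^3},\qquad
\mathcal W=\{x:N(x)\le1+\Lambda,\ x\ge-\sqrt\Lambda\}.
$$
Call the parameters *admissible* if $\alpha_->0$ and either $\theta_0\le2\Lambda$ or $\theta_-\ge\theta_0-\Lambda$.

**Proposition 7.** There are absolute constants $\sigma_0,c,C$ such that, for admissible parameters with $\sigma\ge\sigma_0$ and for $x,x_l\in\mathcal W$,
$$
|\mathbb P(L=l)-\mathbb P(Y=l)|\le CV^{-3/2}E(x_l),\tag{3.1}
$$
$$
|\mathbb P(L\le l)-\mathbf 1_{x_l>\theta_0^2}|\le CE(x_l),\qquad|H(x)-\mathbf 1_{x>\theta_0^2}|\le CE(x).\tag{3.2}
$$

The proof occupies the rest of this section.

### Step 1. Contours and notation

Fix $x_0\in\mathcal W$. Put $N=N(x_0)$, $r=\sqrt{\max(1,x_0)}$ and $R=30(r+\theta_0)$. Then
$$|r-\theta_0|\le N\vartheta^{-1/2},\qquad r\le2N\vartheta,\qquad \vartheta\le2Nr.$$
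Choose $\gamma\in[r,r+13r^{-1/2}]$ at distance at least $3r^{-1/2}$ from $|\theta_+|$ and $|\theta_-|$.

Let $\delta=\sigma(\zeta_0-\tanh\zeta_0)$. For $|x-x_0|\le1$ we compare the continuum system with the lattice system having $\nu=(\kappa+\kappa^{-1})t+\sigma x$ and abscissa $\gamma+\delta$. Hats denote lattice quantities. A contour point $u=\gamma+is$ corresponds to $\hat u=u+\delta$. A source $\theta$ corresponds to
$$
\hat\theta=\sigma\log\alpha=\theta_0+\delta+2\sigma\operatorname{artanh}\big(h(\theta-\theta_0)/2\big).\tag{3.3}
$$
We set $\hat\varphi=0$ for $|s|>\pi/h$, so that all operators act on $L^2(\mathbb R,e^{-rs^2/10}ds)$.

If $|\theta_++\theta_-|<r^{-1/2}$, we let $\theta_-$ run over the complex circle of radius $2r^{-1/2}$ about its true value. The maximum principle then recovers the estimates at the center. In this case $\theta_0\le2\Lambda$, $\theta_+>-1$ and $-\theta_0-3\le\operatorname{Re}\theta_-\le3$. So we may assume
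$$|p|\ge r^{-1/2},\qquad \big||\operatorname{Re}\theta_\pm|-\gamma\big|\ge r^{-1/2}.$$

Passing to hats preserves the signs of $\operatorname{Re}(u\pm\theta)$, and loses at most a factor $2$ in $|\operatorname{Re}(u\pm\theta)|$ and $|p|$. To see this, consider two cases.

- If $\theta_0>2\Lambda$, both sources exceed $\Lambda$, and all points move by $\delta+O(h^2\Lambda^3)$.
- If $\theta_0\le2\Lambda$, the contour and the sources above $-\Lambda^2$ move by $O(h^2\Lambda^6)$. Any other source satisfies $\hat\theta\le\theta+o(1)$.

In particular, the indicators in $a$ and $b$ are the same in both systems.

From now on, a symbol $X$ in an estimate stands for the *pair* $(X,\hat X)$ of continuum and lattice quantities. Define
$$
\|X\|_\eta=\max_{0\le j\le3}\ \sup_{|x-x_0|\le1}\vartheta^{j/2}\big(|\partial^jX|+|\partial^j\hat X|+\eta^{-1}|\partial^j(\hat X-X)|\big).
$$
These norms are submultiplicative up to an absolute constant.

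Write $A\lesssim B$ for $A\le CN^C\exp(C(x_0)_-^{3/2})B$. The hidden factor is $\sigma^{o(1)}$, and $r\lesssim\vartheta\lesssim r$. With $\Theta=r+\theta_0+|\theta_-|$, write
$$
X\prec B\ \text{ if }\ \|X\|_\varepsilon\lesssim B,\qquad\qquad X\prec'B\ \text{ if }\ \|X\|_{h^2\Theta^2}\lesssim B .
$$
Since $h^2=\varepsilon\vartheta$,
$$
X\prec B\ \Longrightarrow\ X\prec'B\ \Longrightarrow\ X\prec r\Theta^2B.\tag{3.4}
$$

### Step 2. The exponential factors

Let $\omega=\varphi(\gamma)$ and $\psi=\varphi/\omega$. With $\theta^\circ=\max(\operatorname{Re}\theta,0)$, put
$$g(\theta)=\exp\big(-c(r+\theta^\circ)(r-\theta^\circ)^2\big).$$
We claim that, for sources with $\operatorname{Re}\theta>-\gamma$,
$$
\psi(\gamma+is)\prec e^{-rs^2/6},\qquad 1/\psi(\theta)\prec g(\theta),\qquad\omega\prec e^{-cr^3}.\tag{3.5}
$$

Put $y=x-\theta_0^2$. The increments of $\log\varphi$ from $\theta_0$ and of $\log\hat\varphi$ from $\theta_0+\delta$ are
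$$
S(v)=\theta_0v^2+\tfrac13v^3-yv,\qquad
\hat S(v)=2\sigma^2\theta_0(\cosh hv-1)+2\sigma^3(\sinh hv-hv)-yv.
$$
This matching is the reason for our choice of parameters. For $|v|\le4\sigma$ it gives
$$
|\hat S(v)-S(v)|\le Ch^2(\theta_0|v|^4+|v|^5)\le C\varepsilon(1+\sqrt\vartheta|v|)^5.\tag{3.6}
$$

*First bound.* We have $|\psi(\gamma+is)|=e^{-\gamma s^2}$. Since $2t\sinh h\hat\gamma\ge\sigma^2\gamma$,
$$
|\hat\psi|=\exp\big(-2t\sinh(h\hat\gamma)(1-\cos hs)\big)\le e^{-\gamma s^2/5}\qquad(|s|\le\pi/h).
$$
Now use (3.6) and $|e^A-e^B|\le|A-B|\max(|e^A|,|e^B|)$. Each $x$-derivative contributes a factor $-is$. For $|s|>\pi/h$ the Gaussian itself supplies the factor $\varepsilon$.

*Second bound.* When $x=r^2$,
$$
\log\varphi(\theta)-\log\varphi(r)=\tfrac13(\theta-r)^2(\theta+2r),\qquad\log\varphi(\gamma)-\log\varphi(r)=O(1).
$$
Passing to the actual $x$ costs at most $\exp(|\theta-\gamma|+C+C(x_0)_-)$. An imaginary part of $\theta_-$ costs a bounded factor, because then $\operatorname{Re}\theta_-\le3$. Thus $|1/\psi(\theta)|\lesssim g(\theta)$.

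By admissibility, $v=\theta-\theta_0$ is $O(\Lambda)$. By (3.3) and (3.6), $\log\hat\psi(\hat\theta)-\log\psi(\theta)$ is both $o(1)$ and $O(\varepsilon N^C(1+\sqrt\vartheta|v|)^5)$. Its $x$-derivative is a constant of size $O(h^2|v|^3)$. Powers of $\sqrt r|\theta-r|$ are absorbed by decreasing $c$ in $g$.

*Third bound.* We have $\log\omega=-\frac23r^3+O(r+(x_0)_-)$, and exactly
$$
\log\omega=-\tfrac23\theta_0^3-y\theta_0+S(\gamma-\theta_0),\qquad
\log\hat\omega=-2\sigma^2\delta-y(\theta_0+\delta)+\hat S(\gamma-\theta_0).
$$
Here $\delta=h^2\theta_0^3/3+h^4\theta_0^5/5+\cdots$.

If $\theta_0\le2\Lambda$, the difference of the logarithms and its derivative are $O(\varepsilon(Nr)^C)=o(1)$.

If $\theta_0>2\Lambda$, then $|y|\le\theta_0^{3/2}\le\sigma^2$ and $\sigma^2\delta\ge\theta_0^3/3$. Hence $\omega\le e^{-c\theta_0^3}$ and $\hat\omega\le e^{-c\sigma^2\delta}$. These bounds absorb $\varepsilon^{-1}\le e^{3\Lambda}$ and the factors $\gamma$, $\gamma+\delta$ produced by differentiation. This proves (3.5).

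### Step 3. The kernels

For the lattice kernels and $\operatorname{Re}w\ne0$,
$$
|k_j(w)|\le\frac1{|\operatorname{Re}w|}+h,\qquad\Big|k_j(w)-\frac1w\Big|\le\frac{Ch^2|w|^2}{|\operatorname{Re}w|}.\tag{3.7}
$$
The second inequality is Taylor's formula for $|hw|\le1$, and follows from the first otherwise. We draw three consequences.

**Differences.** For a source with $\operatorname{Re}\theta>-\gamma$ we have $\hat u-\hat\theta=u-\theta+O(h^2|\theta-\theta_0|^3)$. So (3.7) gives
$$
k_j(u-\theta)\prec r^{1/2}\big(1+\sqrt r|s|+\sqrt r|\theta-r|\big)^3.\tag{3.8}
$$

**Sums.** Let $w$ be a sum of two points, each a contour point or a source. Let $M$ be $r+\theta_0$ plus the moduli of the sources involved. Then $|\operatorname{Re}w|\le CM\le C\sigma$, so both kernels are $O(1/|\operatorname{Re}w|)$. Their difference is at most
$$Ch^2M^3(1+|\operatorname{Im}w|)^2/|\operatorname{Re}w|^2.$$
For $hM\ge\frac12$ this follows from the size bound. For $hM<\frac12$ it follows from (3.7) and $\hat w-w=O(h^2M^3)$. Hence
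$$
k_j(w)\prec'\frac{M(1+|\operatorname{Im}w|)^2}{|\operatorname{Re}w|^2}.\tag{3.9}
$$
If no source involved lies below $-R$, then $M\lesssim r$, and also
$$
k_j(w)\prec r^C(1+|\operatorname{Im}w|)^C.\tag{3.10}
$$
When $w=p$ and $\theta_-$ is on the circle of Step 1, we use only (3.10). There it follows directly from Taylor's formula, since $r^{-1/2}\le|p|\le3$.

**Distant sources.** For $j=2$, (3.10) also holds for $w=\theta+z$, where $\theta<-R$ and $z$ is a contour point or a source $\ge-R$.

Indeed, in this case $\theta_0\le2\Lambda$. Put $v=\theta-\theta_0$ and $\tau=2\sigma\tanh(h(\theta_0+\delta+\hat z)/2)$. By (3.3) and the addition formula for $\coth$,
$$
k_2(\hat w)=\frac{1+h^2v\tau/4}{v+\tau}.\tag{3.11}
$$
If $|\operatorname{Im}z|\le\sqrt\sigma$, then $\tau=\theta_0+z+O(h^2(R+|z|)^3)$ and $|v+\tau|\ge c|v|$, which gives the claim. Otherwise both kernels are bounded and $1\le h^2|\operatorname{Im}z|^4$.

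The only case not covered is $k_2(p)$ with $\theta_+<-R$. Then $\theta_0=0$, and (3.11) gives exactly
$$
k_2(\hat p)=\frac1p-hd,\qquad hd=\frac{h^2\theta_+\theta_-}{4|p|}\le\frac{h^2|\theta_+|}4.\tag{3.12}
$$
In this case we temporarily replace $k_2(\hat p)$ by $1/p$ in $\hat{\mathcal H}$. The omitted term is restored in Step 5.

### Step 4. Assembling the estimate

By (3.5) and (3.10), $K_j\prec e^{-cr^3}$ in Hilbert–Schmidt norm. By (2.4) and Lemma 6, the continuum resolvent has norm $\lesssim1$. The lattice perturbation is $\varepsilon\sigma^{o(1)}$, so a Neumann series gives $(I-K_2K_1)^{-1}\prec1$.

Now write
$$\hat\Delta=\Delta\det\big(I-(I-K_2K_1)^{-1}(\hat K_2\hat K_1-K_2K_1)\big),$$
and use $\Delta'=m\Delta$ and (C). We obtain
$$
\Delta\prec e^{-c(x_0)_-^3},\qquad\Delta-1,\ \ P-1,\ \ m,\ \ (1-h^2m^2/4)^{-1}-1\ \prec\ e^{-cr^3}.\tag{3.13}
$$
Here $P-1$ is measured in our $L^2$ space, and the continuum member of the last pair is $0$.

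Each integration against $\psi$ gains a factor $r^{-1/2}$. Thus (3.9) gives
$$
m/\omega^2=\oint\!\oint\psi(u)k_1(u+v)\psi(v)P(v)\,du\,dv\ \prec'\ r^{-2}.\tag{3.14}
$$

For a source with $\operatorname{Re}\theta>-\gamma$, (3.5) and (3.8) give
$$Q(-\theta)/\varphi(\theta)\prec g(\theta),\qquad P(-\theta)/\psi(\theta)\prec g(\theta).$$
For a source with $\operatorname{Re}\theta<\gamma$, (3.9) and (3.10) give
$$P(\theta)-1\prec e^{-cr^3},\qquad\omega Q(\theta)\prec'e^{-cr^3}/(r+|\theta|).$$
For such a source we also have $e^{-cr^3}\le Cg(\theta)$. So in all cases
$$
a(\theta)-\mathbf 1_{\operatorname{Re}\theta<\gamma}\prec g(\theta),\qquad\omega b(\theta)\prec'\frac{r\,g(\theta)}{r+|\theta|}.\tag{3.15}
$$

Next, $k_1(p)\prec'1/\Theta$ when $\operatorname{Re}\theta_-\ge r/2$ or $\theta_-<-R$. In the remaining range, $k_1(p)\prec r^C$, $\Theta\lesssim r$ and $g(\theta_-)\le e^{-cr^3}$. Combining this with (3.14) and (3.15),
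$$
mk_1(p)b(\theta_+)b(\theta_-)\prec'\frac{g(\theta_+)g(\theta_-)}{r\Theta^2}.\tag{3.16}
$$
By (3.4), this term is $\prec g(\theta_+)g(\theta_-)$. Also $mk_2(p)\prec e^{-cr^3}$.

We have $g(\theta_+)=g(\theta_0)$, and $g(\theta_-)\le Cg(\theta_0)$ when $\theta_+<\gamma$. Inserting these estimates in (2.1) gives
$$
\mathcal H-\mathbf 1_{\theta_+<\gamma}\prec g(\theta_0)\quad(x_0\ge0),\qquad\quad\mathcal H\prec e^{-c|x_0|^3}g(\theta_0)\quad(x_0<0).
$$

For $x_0\ge0$,
$$(r+\theta_0)(r-\theta_0)^2=\frac{(r^2-\theta_0^2)^2}{r+\theta_0}\ge cN^{3/2}-C,$$
and $\mathbf 1_{\theta_+<\gamma}=\mathbf 1_{x_0>\theta_0^2}$ unless $N\le C$. For $x_0<0$ we have $N^{3/2}\le C(1+\theta_0^3+|x_0|^3)$ and $g(\theta_0)\le Ce^{-c\theta_0^3}$. In both cases the decay absorbs the factor hidden in $\lesssim$. Therefore
$$
\big\|\mathcal H-\mathbf 1_{x_0>\theta_0^2}\big\|_\varepsilon\le CE(x_0).\tag{3.17}
$$

### Step 5. The shift

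We claim that the true lattice expression satisfies
$$
\big|\partial^j\big(\hat{\mathcal H}(x)-H(x+hd)\big)\big|\le C\varepsilon\vartheta^{-j/2}E(x_0)\qquad(j=0,1,\ \ |x-x_0|\le\tfrac12).\tag{3.18}
$$
If $d=0$, this is contained in (3.17). If $d\neq0$, then $\varepsilon=h^2$, $d\le\frac14$ and $hd\le h^2|\theta_+|/4$. For $\theta_+\ge-R$ we get $hd\lesssim\varepsilon$, and (3.17) again suffices.

For $\theta_+<-R$, the term omitted after (3.12) is $hd\,\hat X$, where
$$X=\frac{\Delta\,m\,a(\theta_+)a(\theta_-)}{1-h^2m^2/4}\prec E(x_0).$$
In the continuum, $1/p$ and $1/(\theta_\pm+u)$ are $O(1/|\theta_+|)$. Hence $H-F$ and $X-F'$, with three derivatives, are $O(E(x_0)/|\theta_+|)$. It follows that $hd(\hat X-H')=O(h^2E(x_0))$ in $C^1$. By Taylor's formula the same is true of $H(x+hd)-H(x)-hdH'(x)$. This proves (3.18).

Take $x_0=x_l$, and integrate (3.18) with $j=1$ over $[x_l-h,x_l]$. Since $h\varepsilon\vartheta^{-1/2}=V^{-3/2}$, Lemma 5 gives (3.1). The bounds (3.2) follow from (3.17) and (3.18). ∎

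## 4. Proofs of Theorem 1 and Corollary 2

**Proof of Theorem 1.** Any fixed real pair $\theta_+\ge\theta_-$ arises from admissible parameters for all large $\sigma$, and $\mathcal W$ then exhausts $\mathbb R$. So the bound on $H$ in (3.2) holds for all $x$ and all $\theta_\pm$.

Thus each moment of $Y$ is bounded by a power of $\sigma$, up to a constant. The same holds for $L$, which is dominated by a Poisson variable of mean $t^2+2\rho t\le5\sigma^6$. This settles the case of bounded $\sigma$. By continuity we may also assume $\alpha_->0$.

Call a quantity *negligible* if it is $O(e^{-c\Lambda^{3/2}})$. Since $\sigma^2\le V\le\sigma^3$, such a quantity is smaller than every power of $1/V$. By Cauchy–Schwarz and the moment bounds, a negligible total variation error stays negligible with polynomial weights.

*Admissible parameters.* By (3.2) at the ends of $\mathcal W$, both $L$ and $Y$ give negligible mass to $\{l:x_l\notin\mathcal W\}$. Summing (3.1) over the other $l$ proves the theorem.

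*The remaining case:* $\theta_0>2\Lambda$ and $\theta_-<\theta':=\theta_0-\Lambda$. Let $\alpha'>\alpha_-$ be the strength of the second source corresponding to $\theta'$. Couple the two models by adding points to the left edge.

A path cannot use both edges. So if the added points change $L$, then $L(\alpha_+,\alpha')=L(0,\alpha')$. Hence, for every real $n$,
$$
d_{TV}\big(L(\alpha_+,\alpha_-),L(\alpha_+,\alpha')\big)\le\mathbb P(L(\alpha_+,\alpha')\le n)+\mathbb P(L(\alpha',\alpha')>n).\tag{4.1}
$$
Take $n=2\kappa t-\Lambda\sqrt V$. The first term is negligible by (3.2).

The pair $(\alpha',\alpha')$ is admissible. Its own parameters satisfy $\sigma'\sim\sigma$, $V'\le V$ and
$$2t(\kappa-\kappa')\ge c\sigma\theta_0\Lambda\ge3\Lambda\sqrt V.$$
So the second term in (4.1) is negligible too.

Inequality (4.1) holds for all $t$ and all $\alpha'\ge\alpha_-$. Total variation is lower semicontinuous under weak limits. By (1.1), the distance between the laws $H(\cdot\,;\theta_+,\theta_-)$ and $H(\cdot\,;\theta_+,\theta')$ is therefore at most
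$$H(x;\theta_+,\theta')+1-H(x;\theta',\theta').$$
This is negligible at $x=\theta_0^2-\Lambda\sqrt{\theta_0}$.

Thus replacing $\alpha_-$ by $\alpha'$ changes the laws of both $L$ and $Y$ negligibly. The new parameters are admissible. ∎

**Proof of Corollary 2.** It suffices to compare densities on $\mathcal W$, since the tails are negligible. The estimates below hold with one derivative (weighted by $\sqrt\vartheta$) and with a factor $E(x)$, by Steps 2–4. The case $\alpha_\pm=1$ is Theorem 1 itself.

Let $\alpha_+\le1$. A source of fixed strength less than $1$ has $\theta\asymp-\sigma$. Expanding $1/(\theta+u)$ gives $a(\theta)=1+m/\theta+O(h^2)$ and $b(\theta)=O(h)$.

If $\alpha_+<1$, then (2.1) becomes
$$H(x)=F\big(x+1/\theta_++1/\theta_--1/p\big)+O(h^2),$$
and $-\sigma(1/\theta_++1/\theta_--1/p)-d=d_*$.

If $\alpha_-<\alpha_+=1$, then $p=\theta_-$ and the terms of order $h$ cancel. So $H=Fa(0)+O(h^2)$, and $Fa(0)=F_{\rm GOE}^2$ by [BR, Theorem 1.1].

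Now let $\alpha_+>1$, so that $\theta_0^3\asymp t$. If $\alpha_-<\alpha_+$, replace $\theta_-$ by $\theta_0-\Lambda$ as above. Then $g(\theta_-)$ and $e^{-cr^3}$ are negligible. Up to negligible errors, in each system,
$$
\mathcal H=a(\theta_0)=\mathbf 1_{\theta_0<\gamma}-\frac1{2\pi i}\int_{\operatorname{Re}v=\gamma-\theta_0}e^{S(v)}k_1(v)\,dv.\tag{4.2}
$$
In the lattice system $S$ is replaced by $\hat S$, and $|\operatorname{Im}v|\le\pi/h$. If instead $\alpha_-=\alpha_+$, then $H=a(\theta_0)^2+O(\theta_0^{-3})$ by (3.16).

Dropping $v^3/3$ from $S$ changes $a(\theta_0)$ by $O(\theta_0^{-3/2})=O(t^{-1/2})$. What remains is the normal distribution function with mean $\theta_0^2$ and variance $2\theta_0$. Finally, $2\kappa t=(\alpha+\alpha^{-1})t$ and $2\sigma^2\theta_0=(\alpha-\alpha^{-1})t$. ∎

## 5. Proof of Theorem 3

### Existence of the expansion

Fix $A$. Use Lemma 5 with $h=t^{-1/3}$, $\nu=2t+x/h$ and $\gamma=A+3$. First take complex sources with $|\theta_+|\le A+1$ and $|\theta_-|=A+2$, so that $|p|\ge1$. The lattice data are series in $h^2$:
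$$
\hat\varphi(u)=e^{u^3/3-xu}\,e^{h^2u^5/60+\cdots},\qquad k_1(w)=\frac1w-\frac{h^2w}{24}+\cdots,\qquad k_2(w)=\frac1w+\frac{h^2w}{12}+\cdots.
$$
Apply Taylor's formula where the contour variables satisfy $|s|\le h^{-1/10}$, and the Gaussian bounds elsewhere. This expands $e^{\gamma x}\hat K_j$ in powers of $h^2$, to any order, in Hilbert–Schmidt norm. The expansion is uniform in $x$ and may be differentiated in $x$.

For $x\ge-\sqrt{\log(1/h)}$, Lemma 6 and a Neumann series expand the resolvent and $\hat\Delta/F$, and hence (2.1). The coefficients and remainders obey the following bounds.

- For $x\le0$ they carry a factor $F(x)e^{C|x|^{3/2}}\le Ce^{-c|x|^3}$.
- For $x\ge0$, each factor $1/\varphi(\theta_\pm)=O(e^{(\gamma-1)x})$ in (2.1) comes with its own factor $\omega=O(e^{-\gamma x})$. So the coefficients and remainders of $\hat{\mathcal H}-1$ carry a factor $e^{-x}$.

The coefficient bounds hold for all $x$ and for all $x$-derivatives. Cauchy's formula in $\theta_-$ extends the expansion analytically to $|\theta_-|\le A+1$.

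For $x<-\sqrt{\log(1/h)}$, monotonicity shows that $\mathbb P(L\le l)$ is smaller than every power of $h$. It vanishes for $x<-2h^{-2}$. This proves the expansion for all $l$.

### The first coefficient

By analyticity it suffices to prove (1.2) for $\theta_\pm<0$. Take $0<\gamma<\min|\theta_\pm|$ and
$$
f_\pm(u)=e^{u^3/3-xu}\,\frac{u-\theta_\mp}{u+\theta_\pm}.
$$
Let $D(x)=\det(I-K_+K_-)$, where $K_\pm$ has kernel $f_\pm(v)/(u+v)$ with respect to $\oint$.

Put $z=e^{hu}$ in (B). The determinant there equals $\hat D(x+h/2)$. Here $\hat D$ is defined like $D$, with the lattice contour, the lattice kernel $k_1$ and the symbols
$$
\hat\varphi(u)\,\frac{\sinh(h(u-\theta_\mp)/2)}{\sinh(h(u+\theta_\pm)/2)}
=f_\pm(u)\exp\Big(h^2\Big[\frac{u^5}{60}-\frac{pu}{12}\pm\frac{\theta_-^2-\theta_+^2}{24}\Big]+\cdots\Big).
$$
Reciprocal constant factors in the two symbols cancel. As above, $\hat D=D+h^2\dot D+O(h^4)$, locally uniformly and with derivatives.

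Let $\delta_n$ be the first variation of $D$ when $u^n$ is added to both $\log f_\pm$. Thus $\delta_1=-D'$. Let $\delta_*$ be the first variation when $w$ is added to both Cauchy kernels $1/w$. Then
$$
\dot D=-\tfrac1{24}\delta_*+\tfrac1{60}\delta_5+\tfrac p{12}D'.\tag{5.1}
$$

Up to conjugation, the shift $x\mapsto x+\eta$ replaces either one of the two Cauchy kernels by
$$e^{-\eta w}/w=1/w-\eta+\eta^2w/2+\cdots.$$
The determinant is affine in the rank-one term $-\eta$. Comparing coefficients of $\eta^2$ gives $\delta_*=2D''$.

To find $\delta_5$ we use invariance under reparametrization of the contour. This is the device behind Virasoro constraints [ASvM]; compare the coordinate changes in [B].

For $q(u)=u$ or $u^3$, let $\mathcal X=q\partial_u+q'/2$. The first variation of $D$ in the direction $([\mathcal X,K_+],[\mathcal X,K_-])$ vanishes, as one sees by integrating by parts in each $\operatorname{tr}(K_+K_-)^n$. The commutator has kernel
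$$
\frac{q(v)f_\pm'(v)}{u+v}+f_\pm(v)\Big[\frac{q'(u)+q'(v)}{2(u+v)}-\frac{q(u)+q(v)}{(u+v)^2}\Big].
$$
The bracket equals $0$ for $q=u$, and $(u+v)/2$ for $q=u^3$. With $\mathcal E_n=\sum_\pm\theta_\pm^n\partial_{\theta_\pm}$, we have
$$
u\,\partial_u\log f_\pm=u^3-xu-\mathcal E_1\log f_\pm,
$$
$$
u^3\partial_u\log f_\pm=u^5-xu^3+pu\pm(\theta_-^2-\theta_+^2)-\mathcal E_3\log f_\pm .
$$
Therefore $\delta_3=(\mathcal E_1-x\partial)D$ and $\delta_5=x\delta_3+(p\partial+\mathcal E_3-\partial^2)D$. By (5.1),
$$
\dot D=\Big[-\tfrac1{10}\partial(\partial-p)+\tfrac1{60}\big(-x^2\partial+x\mathcal E_1+\mathcal E_3\big)\Big]D.
$$
Without sources, the same computation gives $-F''/10-x^2F'/60$, which is the correction found in [BJ].

By (A),
$$
\mathbb P(L\le l)=\frac{\hat D(x+h/2)-e^{hp}\hat D(x-h/2)}{1-e^{hp}}
=\Big(1-\frac\partial p\Big)\Big[D+h^2\Big(\dot D+\frac{\partial^2-2p\partial}{24}D\Big)\Big]+O(h^4).
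$$
Hence $H=(1-\partial/p)D$.

Also by (A), the determinant in (B) equals $(1-\beta)\sum_{j\ge0}\beta^j\mathbb P(L\le l-j)$. So $0\le D\le1$. Since $p<0$, the only bounded solution of $H=(1-\partial/p)D$ is $D=-pZ$. Substituting this, and using $\mathcal E_n(pZ)=p\mathcal E_nZ+(\theta_+^n+\theta_-^n)Z$, gives (1.2).

### The variance

Let $\theta_\pm=0$ and $U=Z-xF_0$. Then $U'=-xF_0'$. Also $U$ vanishes at $\pm\infty$, because $F_0$ has mean zero [BR, Proposition 2.1]. So $\int xU=\frac12\mathbb E\xi^3$. Since $60H_1=-\frac72F_0''+(xU)'$,
$$
\int x\,dH_1=0,\qquad\int x^2\,dH_1=-2\int xH_1\,dx=\frac{\mathbb E\xi^3-7}{60}.
$$
By Poisson summation, rounding a Schwartz density to a lattice of mesh $h$ preserves its mean and adds $h^2/12$ to its second moment, up to errors smaller than every power of $h$. The remainder in the expansion is handled by summation by parts. Hence
$$
h^2\operatorname{Var}L=\mathbb E\xi^2+h^2\Big(\frac1{12}+\frac{\mathbb E\xi^3-7}{60}\Big)+O(h^4).\qquad∎
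$$

## 6. Proof of Theorem 4

(a) Suppose the error is $o(h^2)$ along a sequence $t\to\infty$. With $x=(l+\frac12-2t)h$, write $(l-\mu')/\sigma'=x+A_t+B_tx$. By Theorem 3, at all lattice points,
$$
F_0(x+A_t+B_tx)-F_0(x)=h^2H_1(x)+o(h^2).
$$
Apply this near two points where $F_0'>0$. Monotonicity of $F_0$ gives $A_t,B_t=O(h^2)$. Passing to a subsequence, we get $60H_1=(A+Bx)F_0'$ for some constants $A$ and $B$.

Now $Z'=F_0$. Integrating from $-\infty$ and using (1.2) gives
$$
-\tfrac72Z''=(x^2+Bx+A)Z'-(x+B)Z .
$$
We have $Z',Z''\ge0$. Also $Z>0$ everywhere, by the product formula for $\int_{-\infty}^xF_0$ in the proof of [BR, Proposition 2.1]. For very negative $x$ the right side is thus positive, while the left side is not. This is a contradiction.

(b) Use (4.2) with $y=\eta\sqrt{\theta_0}$, for $\eta$ in a compact subset of $(0,\infty)$, and substitute $v=w/\sqrt{\theta_0}$. For fixed $w$, the ratio of the lattice integrand to the continuum one is
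$$1+V^{-1}\big(w^4/12-w^2/24+o(1)\big).$$
Steps 2 and 3 provide Gaussian domination. So, locally uniformly in $\eta$,
$$
V(\hat{\mathcal H}-H)\to-\frac1{2\pi i}\int_{1+i\mathbb R}e^{w^2-\eta w}\Big(\frac{w^3}{12}-\frac w{24}\Big)dw .
$$
The limit is a nonzero polynomial times $e^{-\eta^2/4}$. The lattice points have spacing $V^{-1/2}$ in $\eta$, and $V\asymp t$. Hence the distribution functions of $L$ and $Y$ differ somewhere by at least $c/t$. ∎
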